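\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Mil}{\mathsf{Mil}}
\newcommand{\RSP}{\mathrm{RSP}^{*}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\tick}{\checkmark}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\term}{{\downarrow}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\title{A Short Proof that Milner's System for Regular Expressions\\
       Modulo Bisimilarity is Complete\\[1ex]
       \large Gluing Relative Solutions of Star Behaviors}
\author{Claude}
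\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milner (1984) asked whether his proof system for regular expressions derives
every equation that holds modulo bisimilarity. Grabmayer (2022) showed that it
does, by means of a `crystallization' procedure for process graphs.

We give a short proof of this theorem that assumes only the soundness of the
system, and that transforms no graphs. We solve the equations of bisimilarity
classes relative to a `head', a behavior that is treated as an exit wherever it
occurs as a part of a sum. A gluing lemma joins the solutions for an inner and
an outer head. Either the result is a solution relative to the outer head, or
the two heads belong to a system that never terminates and that can be solved
outright. Completeness then follows by an induction over expressions.
\end{abstract}

%======================================================================
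\section{Introduction}
%======================================================================

Milner \cite{Mil84} (1984) read regular expressions as processes. In this
reading they are called `star expressions', and they denote `star behaviors',
which are finite process graphs taken modulo bisimilarity. The laws
$e\cdot(f+g)=e\cdot f+e\cdot g$ and $e\cdot 0=0$ of the language semantics are
then no longer valid. Starting from Salomaa's axiomatization of language
equivalence \cite{Sal66}, Milner arrived at a sound system $\Mil$
(Def.~\ref{def:mil}), and he raised the question of its completeness.

Axiomatizations were first found for fragments, among others by Fokkink and
Zantema \cite{FZ94}, by Fokkink \cite{Fok97}, and by Corradini, De Nicola, and
Labella \cite{CDL02}. Grabmayer and Fokkink \cite{GF20} (2020) settled the case
of `1-free' expressions. Their argument was analyzed coalgebraically by Schmid,
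Rot, and Silva \cite{SRS21}, and van Hulst \cite{vH21} reproved their result by
means of normal forms. The full question was answered positively by Grabmayer
\cite{Gra22} (2022). That article outlines a long graph-theoretic argument, for
whose details further articles were announced in \cite{Gra24}. We know of no
other proof of the full theorem.

\runin{The aim of this article.}
We prove Grabmayer's theorem (Thm.~\ref{thm:complete}), for all star
expressions and for the unmodified system $\Mil$, by an argument that fits on a
few pages with all details included. It consists of five lemmas and one
induction. The only result taken from the literature is Milner's soundness
theorem (Prop.~\ref{prop:sound}).

%======================================================================
\section{Motivation for the proof strategy}\label{sec:motivation}
%======================================================================

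\noindent\textbf{Solving the bisimulation collapse.}\
A process graph can be read as a system of equations, one for each vertex.
Bisimilar expressions have the same bisimulation collapse. They are provably
equal as soon as the equations of this collapse have a provable solution,
because such a solution can be pulled back to the graphs of both expressions,
where solutions are unique. This strategy is due to \cite{GF20}, and we keep it.
The difficulty lies in finding the solution.

\runin{The obstacle for graph minimization.}
In \cite{GF20} the solution is read off from a nested loop structure, called
LLEE, that survives the collapse. In the presence of $1$ this structure can be
lost \cite{Gra22,Gra23b}. The reason is that a state may belong to two loops, of
which each accounts for its transitions in a different way. The remedy in
\cite{Gra22} is to work on graphs with empty steps, to classify pairs of
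bisimilar vertices by their positions in the loop structure, and to remove such
pairs until every strongly connected component is collapsed or is a
`twin-crystal'. The remaining pairs are then proved equal with the help of a
partial unfolding of the graph.

\runin{How we avoid minimization.}
We work with behaviors from the start, so that bisimilar states are equal, and
we keep track of solutions instead of loop structures. Three ideas are combined.
\begin{enumerate}[label=(\arabic*),itemsep=0.5ex]
\item \emph{Relative solutions.} For a behavior $h$, the `head', we replace the
  transitions of $h$ by an exit in \emph{every} behavior that has all of them.
  The resulting equations have a greatest partial solution. Its domain is
  called $D_h$. For $h=1$ nothing is changed, so our goal is to show that $D_1$
  contains all behaviors.
\item \emph{Gluing.} Consider a loop $w$ whose body is solved relative to $w$,
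  and whose continuation is solved relative to an outer head $h$. We join the
  two solutions, giving priority to the outer one where both are defined. If
  the result could fail to be a solution relative to $h$, then the two domains
  together are closed under transitions and never terminate. In that event we
  close the outer loop as well, and obtain an ordinary solution.
\item \emph{Uniqueness with a dead boundary.} On the overlap of the domains we
  must show that the two solutions agree. Transitions may leave the overlap,
  but only in the non-terminating case, where all values $q$ satisfy
  $q=q\cdot 0$. Such values can be absorbed into the coefficients of the
  equations, and so they do not disturb uniqueness.
\end{enumerate}

\runin{Sources of the ideas.}
The operation in (1) is modeled on the `cut' that Br\"uggemann-Klein and Wood
\cite{BW98} apply to the final states of a minimal deterministic automaton.
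Inclusion between behaviors is the `substate' relation of \cite{Gra22}, and the
second case in (2) was suggested by the twin-crystals found there. Loops without
exit were studied in \cite{Fok97}. An induction over expressions with a
continuation, in which either a normalization succeeds or the continuation
turns out to be of the form $s\cdot 0$, occurs for 1-free expressions in
\cite{vH21}. Viewing solutions as maps into expressions modulo provability
follows \cite{SRS21}. Lem.~\ref{lem:gen} is a standard normalization, akin to
the star normal form of \cite{Bru93}, and Lem.~\ref{lem:rigid} is an algebraic
counterpart of the unique solvability of graphs with LLEE \cite{GF20,Gra23a}.
To our knowledge, the gluing lemma (Lem.~\ref{lem:glue}) and the induction that
it supports (Prop.~\ref{prop:main}) are new.

%======================================================================
\section{Preliminaries}
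%======================================================================

Let $A$ be a set of \emph{actions}. \emph{Star expressions} are generated by
\[
  e,f \;::=\; 0 \mid 1 \mid a \mid e+f \mid e\cdot f \mid e^{*}
  \qquad (a\in A).
\]

\begin{defi}[process semantics]
Termination $e\term$ and transitions $e\step{a}e'$ are defined by the following
rules, where $i\in\{1,2\}$:
\begin{gather*}
  \frac{}{1\term}\qquad
  \frac{e_i\term}{(e_1+e_2)\term}\qquad
  \frac{e_1\term\quad e_2\term}{(e_1\cdot e_2)\term}\qquad
  \frac{}{e^{*}\term}\qquad
  \frac{}{a\step{a}1}\qquad
  \frac{e_i\step{a}e'}{e_1+e_2\step{a}e'}
  \\[1ex]
  \frac{e_1\step{a}e'}{e_1\cdot e_2\step{a}e'\cdot e_2}\qquad
  \frac{e_1\term\quad e_2\step{a}e'}{e_1\cdot e_2\step{a}e'}\qquad
  \frac{e\step{a}e'}{e^{*}\step{a}e'\cdot e^{*}}
\end{gather*}
A \emph{bisimulation} is a relation such that related states agree on
termination, and every transition of one of them is matched by an equally
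labeled transition of the other with a related target. Two expressions are
\emph{bisimilar} if some bisimulation relates them.
\end{defi}

\begin{defi}\label{def:mil}
\emph{Milner's system} $\Mil$ extends equational logic by the axioms
\begin{alignat*}{4}
  &\text{(A1)}\quad & e+(f+g)&=(e+f)+g
     &\qquad\quad&\text{(A7)}\quad & 1\cdot e&=e\\
  &\text{(A2)} & e+0&=e
     &&\text{(A8)} & e\cdot 1&=e\\
  &\text{(A3)} & e+f&=f+e
     &&\text{(A9)} & 0\cdot e&=0\\
  &\text{(A4)} & e+e&=e
     &&\text{(A10)}\quad & e^{*}&=1+e\cdot e^{*}\\
  &\text{(A5)} & e\cdot(f\cdot g)&=(e\cdot f)\cdot g
     &&\text{(A11)} & e^{*}&=(1+e)^{*}\\
  &\text{(A6)} & (e+f)\cdot g&=e\cdot g+f\cdot g
\end{alignat*}
and by the rule $\RSP$: from $e=f\cdot e+g$ infer $e=f^{*}\cdot g$, provided
that $f\term$ does not hold.
\end{defi}

\begin{prop}[soundness, Milner \cite{Mil84}]\label{prop:sound}
Bisimilarity is a congruence on star expressions, and expressions that are
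provably equal in $\Mil$ are bisimilar.
\end{prop}

Let $\M$ be the algebra of star expressions modulo provability in $\Mil$, and
let $\B$ be the algebra of star expressions modulo bisimilarity. The elements of
$\B$ are called \emph{behaviors}. By Prop.~\ref{prop:sound} both algebras satisfy
the axioms, and there is a canonical surjective homomorphism
$\sem{\cdot}\colon\M\to\B$. Completeness says that it is injective. We use
(A1)--(A9) without comment, and often omit the dot. Empty sums are $0$.

Termination and transitions pass to $\B$, where bisimilar elements are equal.
A behavior $x$ is therefore determined by its finite set of \emph{summands},
which contains the symbol $\tick$ if $x\term$, and a pair $\pr{a}{y}\in A\times\B$
for every transition $x\step{a}y$. \emph{We identify a behavior with its set of
summands.} Then
\[
  0=\varnothing,\qquad 1=\{\tick\},\qquad a\cdot y=\{\pr{a}{y}\},\qquad
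  x+y=x\cup y,
\]
and so every finite set of summands is a behavior. Note that
$x\subseteq A\times X$ says that $x$ does not terminate and that all of its
successors lie in $X$. A behavior is \emph{unnormed} if no terminating behavior
can be reached from it in zero or more steps.

An element $m\in\M$ \emph{terminates} if $\tick\in\sem{m}$. We call $q\in\M$
\emph{dead} if $q=q\cdot 0$. In that case $q$ does not terminate, and for all
$m\in\M$ we have that $qm=q$ and that $mq$ is dead.

\begin{lem}[generation]\label{lem:gen}
Let $P\subseteq\M$ contain $0$, $1$, and all actions, and be closed under $+$
and $\cdot$. Suppose that $(\sum_{i}a_i m_i)^{*}\in P$ for all finite families of
$a_i\in A$ and $m_i\in P$. Then $P=\M$.
\end{lem}

\begin{proof}
Call $m$ \emph{expanded} if $m=o+\sum_i a_i m_i$ with $o\in\{0,1\}$ and all
$m_i\in P$. Expanded elements lie in $P$. We show by structural induction that
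the class of every expression is expanded. This is clear for $0$, $1$,
$a=a\cdot 1$, and sums. Let $m=o+\sum_i a_i m_i$ and $n$ be expanded. Then
$mn=on+\sum_i a_i(m_i n)$ is expanded, since $on$ is $0$ or $n$. Furthermore
$m^{*}=(\sum_i a_i m_i)^{*}$, by (A11) if $o=1$. Hence $m^{*}\in P$, and
$m^{*}=1+\sum_i a_i(m_i m^{*})$ is expanded by (A10).
\end{proof}

%======================================================================
\section{Relative solutions}
%======================================================================

For $h,x\in\B$ we define the \emph{exit constant} $\eps_h(x)\in\{0,1\}$ and the
\emph{remainder} $\rho_h(x)\in\B$ of $x$ with respect to the \emph{head} $h$ by
\[
  \bigl(\eps_h(x),\,\rho_h(x)\bigr):=
  \begin{cases}
    (1,\;x\setminus h) & \text{if } h\subseteq x,\\
    (0,\;x)            & \text{otherwise.}
  \end{cases}
\]
In both cases it holds that
\begin{equation}\label{eq:split}
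  x=\eps_h(x)\,h+\rho_h(x).
\end{equation}
For a function $s\colon X\to\M$ with $X\subseteq\B$, and a behavior
$x\subseteq A\times X$, we put
\[
  s[x]:=\sum_{\pr{a}{y}\in x}a\cdot s(y).
\]
For $q\in\M$ we write $s\cdot q$ for the function $y\mapsto s(y)\,q$. Then
$s[x+y]=s[x]+s[y]$ and $(s\cdot q)[x]=s[x]\,q$.

\begin{defi}
Let $h\in\B$ and $q\in\M$. A function $s\colon X\to\M$ satisfies the
\emph{$(h,q)$-equation at} $x\in X$ if
\[
  \rho_h(x)\subseteq A\times X
  \qquad\text{and}\qquad
  s(x)=\eps_h(x)\,q+s[\rho_h(x)].
\]
It is an \emph{$h$-solution} if it satisfies the $(h,1)$-equation at every
$x\in X$.
\end{defi}

If $s$ satisfies the $(h,1)$-equation at $x$, then $s\cdot q$ satisfies the
$(h,q)$-equation at $x$. A $1$-solution is a provable solution, in the usual
sense, of a set of behaviors that is closed under transitions.

\begin{exa}\label{ex:twin}
The following is a contracted variant of a twin-crystal from \cite{Gra22}:
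\[
  h=ax+cy+bw,\qquad w=ax+cy+dh,\qquad z=h+w,\qquad x=ah+az,\qquad y=cw+cz.
\]
(Expressions for these behaviors appear in Ex.~\ref{ex:twin2}.) There are an
$h$-solution $u$ on $\{h,z,x\}$ and a $w$-solution $v$ on $\{w,z,y\}$, namely
\begin{alignat*}{3}
  u(h)&=1,\qquad & u(z)&=1+d,\qquad & u(x)&=a+a(1+d),\\
  v(w)&=1,       & v(z)&=1+b,       & v(y)&=c+c(1+b).
\end{alignat*}
The behavior $z$ lies in both domains. It is read as $h+dh$ by $u$, and as
$w+bw$ by $v$.
\end{exa}

We now turn to uniqueness. The next lemma is the only place where we apply
$\RSP$. A map $\M\to\M$ is \emph{additive} if it preserves $0$ and $+$.

\begin{lem}[rigidity]\label{lem:rigid}
Let $\sigma,\tau\colon\M\to\M$ be additive, with $\sigma(1)=\tau(1)$. Suppose
that for all $a\in A$ and $m\in\M$ there is a non-terminating $\kappa\in\M$ such
that $\sigma(am)=\kappa\,\sigma(m)$ and $\tau(am)=\kappa\,\tau(m)$. Then
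$\sigma=\tau$.
\end{lem}

\begin{proof}
Say that $g\in\M$ \emph{links $m$ to $n$} if $\sigma(m)=g\,\sigma(n)$ and
$\tau(m)=g\,\tau(n)$. Let $P$ be the set of all $m$ such that, for every $n$,
some element links $mn$ to $n$. We check the assumptions of Lem.~\ref{lem:gen}.

Clearly $P$ contains $0$, $1$, and all actions. If $g_i$ links $m_in$ to $n$ for
$i=1,2$, then $g_1+g_2$ links $(m_1+m_2)n$ to $n$. If $g_1$ links $m_1(m_2n)$ to
$m_2n$, and $g_2$ links $m_2n$ to $n$, then $g_1g_2$ links $(m_1m_2)n$ to $n$.

Now let $m=(\sum_i a_im_i)^{*}$ with all $m_i\in P$, and let $l:=mn$. By (A10),
$l=\sum_i a_i(m_il)+n$. Choose $g_i$ that links $m_il$ to $l$, and a
non-terminating $\kappa_i$ that links $a_i(m_il)$ to $m_il$. Then
$g:=\sum_i\kappa_ig_i$ does not terminate, and
\[
  \sigma(l)=g\,\sigma(l)+\sigma(n),\qquad \tau(l)=g\,\tau(l)+\tau(n).
\]
By $\RSP$ it follows that $g^{*}$ links $l$ to $n$.

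Hence $P=\M$. So every $m$ is linked to $1$ by some $g$, and
$\sigma(m)=g\,\sigma(1)=g\,\tau(1)=\tau(m)$.
\end{proof}

\begin{lem}[uniqueness with a dead boundary]\label{lem:unique}
Let $u\colon X\to\M$ be an $h$-solution, let $q\in\M$, and let $s\colon X\to\M$.
Suppose that for every $x\in X$ one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0ex]
\item $s$ satisfies the $(h,q)$-equation at $x$;
\item $q$ is dead, and $s(x)=u(x)\,q$.
\end{enumerate}
Then $s=u\cdot q$.
\end{lem}

\begin{proof}
Put $\iota(x):=\sem{u(x)}$ for $x\in X$. Since $u$ is an $h$-solution,
\begin{equation}\label{eq:iota}
  \iota(x)=\eps_h(x)+\sum_{\pr{a}{y}\in\rho_h(x)}a\cdot\iota(y).
\end{equation}
Multiplying \eqref{eq:iota} by $h$ on the right and comparing with
\eqref{eq:split}, we see that the pairs $(\iota(x)h,\,x)$ together with the
identity form a bisimulation on $\B$. Thus $\iota(x)h=x$, and so $\iota$ is
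injective.

Let $s':=u\cdot q$, which satisfies the $(h,q)$-equation on all of $X$. For
$r\in\{s,s'\}$ we assign values to summands as follows: $\tick$ has the value
$q$; a pair $\pr{a}{\iota(y)}$ with $y\in X$ has the value $a\cdot r(y)$; all
other pairs have the value $0$. This is well defined because $\iota$ is
injective. Let $\sigma_r(m)$ be the sum of the values of the summands of
$\sem{m}$. Then $\sigma_r$ is additive, $\sigma_r(1)=q$, and $\sigma_r(am)$ is the
value of $\pr{a}{\sem{m}}$. If $\sem{m}=\iota(x)$ for an $x$ with (a), then
\eqref{eq:iota} yields, for both choices of $r$,
\begin{equation}\label{eq:sigma}
  \sigma_r(m)=\eps_h(x)\,q+r[\rho_h(x)]=r(x).
\end{equation}

We apply Lem.~\ref{lem:rigid} to $\sigma_s$ and $\sigma_{s'}$. Let $a$ and $m$ be
given. If $\sem{m}=\iota(x)$ for an $x$ with (a), then
$\sigma_r(am)=a\cdot r(x)=a\cdot\sigma_r(m)$, and we take $\kappa:=a$. Otherwise
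$\sigma_s(am)$ and $\sigma_{s'}(am)$ are the same dead element, namely $0$ if
$\sem{m}\notin\iota(X)$, and $a\cdot u(x)\,q$ if $\sem{m}=\iota(x)$ for an $x$
with (b). Then we take this element as $\kappa$.

Hence $\sigma_s=\sigma_{s'}$. By \eqref{eq:sigma} with $m=u(x)$ we get
$s(x)=s'(x)$ for every $x$ with (a). For $x$ with (b) this holds by assumption.
\end{proof}

\begin{lem}[greatest solutions]\label{lem:greatest}
For every $h\in\B$, the union $u_h$ of all $h$-solutions is an $h$-solution. Let
$D_h$ be its domain, and let $Z$ be the set of unnormed members of $D_1$. Then:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0ex]
\item $x\in D_h$ if and only if $\rho_h(x)\subseteq A\times D_h$;
\item $D_h$ contains $0$ and $h$, and if $x,y\in D_h$ and $a\in A$, then
      $x+y\in D_h$ and $ax\in D_h$;
\item if $h\notin Z$, then $Z\subseteq D_h$.
\end{enumerate}
\end{lem}

\begin{proof}
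The restrictions of two $h$-solutions to the intersection of their domains are
$h$-solutions. They coincide by Lem.~\ref{lem:unique} with $q=1$. So $u_h$ is a
function, and then clearly an $h$-solution.

In (i), `only if' holds by definition. Conversely, if
$\rho_h(x)\subseteq A\times D_h$ and $x\notin D_h$, then
$x\mapsto\eps_h(x)+u_h[\rho_h(x)]$ would extend $u_h$ to a larger $h$-solution.

Item (ii) follows from (i), because $\rho_h(0)=\rho_h(h)=\varnothing$,
$\rho_h(ax)\subseteq\{\pr{a}{x}\}$, and
$\rho_h(x+y)\subseteq\rho_h(x)\cup\rho_h(y)$. For the last inclusion note that
if $h\not\subseteq x+y$, then $h$ is contained neither in $x$ nor in $y$.

For (iii), item (i) for the head $1$ shows that $z\in Z$ if and only if
$z\subseteq A\times Z$. So $Z$ is closed under subsets. If $h\notin Z$, then no
$z\in Z$ contains $h$, and thus $\eps_h(z)=0=\eps_1(z)$ and
$\rho_h(z)=z=\rho_1(z)$. Therefore the restriction of $u_1$ to $Z$ is an
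$h$-solution.
\end{proof}

%======================================================================
\section{Completeness proof based on lemmas}
%======================================================================

Besides the lemmas above, the proof needs one more statement. It is the special
case $u=u_h$, $v=u_w$ of the gluing lemma (Lem.~\ref{lem:glue}), which we prove in
Sect.~\ref{sec:glue} from Lem.~\ref{lem:unique} alone.

\begin{enumerate}[label=\textbf{(GL)},leftmargin=*]
\item If $\rho_h(w)\subseteq A\times(D_h\cup D_w)$, then $D_w\subseteq D_h$ or
      $D_h\cup D_w\subseteq Z$.
\end{enumerate}

\begin{prop}\label{prop:main}
For all $m\in\M$, all $h\in\B\setminus Z$, and all $k\in D_h$, it holds that
$\sem{m}\,k\in D_h$.
\end{prop}

\begin{proof}
Let $P$ be the set of all $m$ for which the statement holds for all $h$ and $k$.
We use Lem.~\ref{lem:gen}. By Lem.~\ref{lem:greatest}(ii), $P$ contains $0$, $1$,
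and all actions, and is closed under $+$. It is closed under $\cdot$ by
associativity.

Let $m=(\sum_i a_im_i)^{*}$ with all $m_i\in P$, let $h\notin Z$ and $k\in D_h$,
and put $w:=\sem{m}\,k$. We have to show $w\in D_h$. If $w\in Z$, this is
Lem.~\ref{lem:greatest}(iii). So let $w\notin Z$. Then we may use $m_i\in P$ with
$w$ as the head. Since $w\in D_w$, we obtain $\sem{m_i}\,w\in D_w$ for all $i$.
By (A10),
\[
  w=\sum_i a_i\,(\sem{m_i}\,w)+k,
\]
and therefore $w\setminus k\subseteq A\times D_w$. Moreover
$\rho_h(w)\cap k\subseteq\rho_h(k)$: if $h\subseteq k$, then both sides are
$k\setminus h$, and otherwise the right-hand side is $k$. As
$\rho_h(k)\subseteq A\times D_h$, we conclude that
$\rho_h(w)\subseteq A\times(D_h\cup D_w)$.

Now (GL) applies. Its second alternative is impossible, because
$h\in D_h\setminus Z$. Hence $w\in D_w\subseteq D_h$.
\end{proof}

\begin{thm}[Grabmayer \cite{Gra22}]\label{thm:complete}
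Bisimilar star expressions are provably equal in $\Mil$.
\end{thm}

\begin{proof}
The behavior $1$ terminates, so $1\notin Z$. Prop.~\ref{prop:main} with $h=k=1$
gives $D_1=\B$. Define $\sigma\colon\M\to\M$ by
\[
  \sigma(m):=u_1(\sem{m})
           =\eps_1(\sem{m})+u_1\bigl[\,\sem{m}\setminus\{\tick\}\,\bigr].
\]
The right-hand side shows that $\sigma$ is additive, that $\sigma(1)=1$, and that
$\sigma(am)=a\cdot\sigma(m)$. The identity on $\M$ has the same properties. By
Lem.~\ref{lem:rigid} the two maps are equal, so $m=u_1(\sem{m})$ for all $m\in\M$.
Consequently $\sem{m}=\sem{n}$ implies $m=n$.
\end{proof}

%======================================================================
\section{Gluing of relative solutions}\label{sec:glue}
%======================================================================

It remains to establish (GL). The reader may think of $w$ as an inner loop, and
of $h$ as the loop that surrounds it.

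\begin{lem}[gluing]\label{lem:glue}
Let $u\colon X\to\M$ be an $h$-solution, and let $v\colon Y\to\M$ be a
$w$-solution. Put $U:=X\cup Y$, and suppose that $\rho_h(w)\subseteq A\times U$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0ex]
\item If $h\cup w\not\subseteq A\times U$, then there is an $h$-solution with
      domain $U$.
\item If $h\cup w\subseteq A\times U$, then all members of $U$ are unnormed, and
      there is a $1$-solution with domain $U$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we first close the loop at $w$. Put
\[
  \gamma:=\sum_{\substack{\pr{a}{y}\in\rho_h(w)\\ y\in Y\setminus X}}a\cdot v(y),
  \qquad
  \delta:=\eps_h(w)+\sum_{\substack{\pr{a}{y}\in\rho_h(w)\\ y\in X}}a\cdot u(y),
  \qquad
  p:=\gamma^{*}\delta,
\]
and define $r\colon U\to\M$ as $u$ on $X$, and as $v\cdot p$ on $Y\setminus X$.
Then $r$ satisfies the $(h,1)$-equation on $X$, and by (A10),
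\begin{equation}\label{eq:p}
  p=\delta+\gamma p=\eps_h(w)+r[\rho_h(w)].
\end{equation}

\smallskip\noindent
\emph{Case} (i). We claim that
\begin{equation}\label{eq:nested}
  x\in Y \text{ and } h\subseteq x
  \quad\Longrightarrow\quad h\subseteq w\subseteq x.
\end{equation}
Let $x\in Y$ with $h\subseteq x$. If $w\not\subseteq x$, then
$h\subseteq x=\rho_w(x)\subseteq A\times U$, and hence also
$w\subseteq h\cup\rho_h(w)\subseteq A\times U$. If $h\not\subseteq w$, then
$w=\rho_h(w)\subseteq A\times U$, and hence also
$h\subseteq x\subseteq w\cup\rho_w(x)\subseteq A\times U$. Both conclusions
contradict the assumption of (i). This proves \eqref{eq:nested}.

Now let $x\in Y$ be arbitrary. If $w\not\subseteq x$, then $h\not\subseteq x$ by
\eqref{eq:nested}, so that
\[
  \eps_h(x)=\eps_w(x)=0,\qquad \rho_h(x)=\rho_w(x).
\]
If $w\subseteq x$, then \eqref{eq:nested} shows that $h\subseteq x$ is equivalent
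to $h\subseteq w$, so that
\[
  \eps_h(x)=\eps_h(w),\qquad \rho_h(x)=\rho_h(w)\cup\rho_w(x).
\]
Either way we have $\rho_w(x)\subseteq\rho_h(x)\subseteq A\times U$ and, using
\eqref{eq:p},
\[
  \eps_h(x)+r[\rho_h(x)]=\eps_w(x)\,p+r[\rho_w(x)].
\]
So at every $x\in Y$, the function $r$ satisfies the $(h,1)$-equation if and only
if it satisfies the $(w,p)$-equation.

For $x\in X\cap Y$ we have $\rho_w(x)\subseteq A\times Y$ and
$\rho_w(x)\subseteq\rho_h(x)\subseteq A\times X$. Thus the restriction of $v$ to
$X\cap Y$ is a $w$-solution. On this set $r$ satisfies the $(h,1)$-equation, and
hence the $(w,p)$-equation. By Lem.~\ref{lem:unique}, $r=v\cdot p$ holds on
$X\cap Y$, and therefore on all of $Y$. It follows that $r$ satisfies the
$(w,p)$-equation on $Y$, and hence the $(h,1)$-equation on $Y$. So $r$ is an
$h$-solution.

\smallskip\noindent
\emph{Case} (ii). By \eqref{eq:split}, for the head $h$ if $x\in X$ and for the
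head $w$ if $x\in Y$, every $x\in U$ satisfies $x\subseteq A\times U$. So all
members of $U$ are unnormed, and we have to find $s\colon U\to\M$ with
$s(x)=s[x]$ for all $x\in U$. We close the loop at $h$ as well:
\[
  t:=r[h]^{*}\cdot 0,\qquad s:=r\cdot t,\qquad q:=pt.
\]
Both $t$ and $q$ are dead. By (A10), $t=r[h]\,t=s[h]$. By \eqref{eq:p} and
\eqref{eq:split}, $q=\eps_h(w)\,s[h]+s[\rho_h(w)]=s[w]$. So \eqref{eq:split}
gives, for every $x\in U$,
\[
  \eps_h(x)\,t+s[\rho_h(x)]\;=\;s[x]\;=\;\eps_w(x)\,q+s[\rho_w(x)].
\]
Thus the $(h,t)$-equation and the $(w,q)$-equation for $s$ at $x$ both say that
$s(x)=s[x]$.

On $X$, the function $s=r\cdot t$ satisfies the $(h,t)$-equation. So $s(x)=s[x]$
holds on $X$, and $s$ satisfies the $(w,q)$-equation on $X\cap Y$. For
$x\in Y\setminus X$ we have $s(x)=v(x)\,q$, where $q$ is dead. Hence
Lem.~\ref{lem:unique} applies to $v$ and the restriction of $s$ to $Y$, and yields
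$s=v\cdot q$ on $Y$. Therefore $s$ satisfies the $(w,q)$-equation on $Y$, and so
$s(x)=s[x]$ holds on $Y$ as well.
\end{proof}

For $u=u_h$ and $v=u_w$, case (i) gives $D_h\cup D_w\subseteq D_h$, and case (ii)
gives $D_h\cup D_w\subseteq Z$. This is (GL), and so the proof of
Thm.~\ref{thm:complete} is finished.

\begin{exa}\label{ex:twin2}
The solutions $u$ and $v$ of Ex.~\ref{ex:twin} fall under case (ii), with
\[
  p=\bigl(c\,v(y)\bigr)^{*}\bigl(a\,u(x)+d\bigr),\qquad
  t=\bigl(a\,u(x)+c\,v(y)\,p+b\,p\bigr)^{*}\cdot 0.
\]
Here $h=\sem{t}$ and $w=\sem{pt}$. The shared behavior $z$ receives the value
$(1+d)\,t$ from $u$, and the value $(1+b)\,pt$ from $v$. Unfolding once shows that
both are equal to $a\,u(x)\,t+c\,v(y)\,pt+b\,pt+d\,t$. In general the overlap
$X\cap Y$ may contain loops of its own, and then Lem.~\ref{lem:unique} takes the
place of this computation.
\end{exa}

%======================================================================
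\section{Conclusion}
%======================================================================

The proof shows that $u_1\colon\B\to\M$ is inverse to $\sem{\cdot}$. In
particular, the bisimulation collapse of the graph of a star expression has a
provable solution, although it need not carry a nested loop structure. The
configuration that obstructs such a structure is handled by case (ii) of the
gluing lemma, and no classification of bisimilar vertices is required.

Our argument does not yield the structural results of \cite{Gra22}, such as the
characterization of expressible process graphs by crystallized ones, and we have
not extracted from it a bound on the size of derivations. Since it involves only
two algebras and finite sets of summands, it seems well suited for the
verification in a proof assistant that is proposed for the completeness theorem
in \cite{Gra24}.

\begin{thebibliography}{99}

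\bibitem{Bru93}
A.~Br\"uggemann-Klein.
Regular expressions into finite automata.
\emph{Theoretical Computer Science} 120(2):197--213, 1993.

\bibitem{BW98}
A.~Br\"uggemann-Klein and D.~Wood.
One-unambiguous regular languages.
\emph{Information and Computation} 140(2):229--253, 1998.

\bibitem{CDL02}
F.~Corradini, R.~De Nicola, and A.~Labella.
An equational axiomatization of bisimulation over regular expressions.
\emph{Journal of Logic and Computation} 12(2):301--320, 2002.

\bibitem{Fok97}
W.~Fokkink.
Axiomatizations for the perpetual loop in process algebra.
In \emph{Proc.\ ICALP 1997}, LNCS 1256, pages 571--581.

\bibitem{FZ94}
W.~Fokkink and H.~Zantema.
Basic process algebra with iteration: completeness of its equational axioms.
\emph{The Computer Journal} 37(4):259--267, 1994.

\bibitem{Gra22}
C.~Grabmayer.
Milner's proof system for regular expressions modulo bisimilarity is complete
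(Crystallization: near-collapsing process graph interpretations of regular
expressions).
In \emph{Proc.\ LICS 2022}. Report version: arXiv:2209.12188.

\bibitem{Gra23a}
C.~Grabmayer.
A coinductive reformulation of Milner's proof system for regular expressions
modulo bisimilarity.
\emph{Logical Methods in Computer Science} 19(2):17:1--17:57, 2023.

\bibitem{Gra23b}
C.~Grabmayer.
The image of the process interpretation of regular expressions is not closed
under bisimulation collapse.
arXiv:2303.08553, 2023.

\bibitem{Gra24}
C.~Grabmayer.
From compactifying lambda-letrec terms to recognizing regular-expression
processes.
arXiv:2410.00538, 2024.

\bibitem{GF20}
C.~Grabmayer and W.~Fokkink.
A complete proof system for 1-free regular expressions modulo bisimilarity.
In \emph{Proc.\ LICS 2020}. Report version: arXiv:2004.12740.

\bibitem{vH21}
A.~van Hulst.
A complete axiom system for 1-free Kleene star expressions under bisimilarity:
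an elementary proof.
arXiv:2111.11144, 2021.

\bibitem{Mil84}
R.~Milner.
A complete inference system for a class of regular behaviours.
\emph{Journal of Computer and System Sciences} 28(3):439--466, 1984.

\bibitem{Sal66}
A.~Salomaa.
Two complete axiom systems for the algebra of regular events.
\emph{Journal of the ACM} 13(1):158--169, 1966.

\bibitem{SRS21}
T.~Schmid, J.~Rot, and A.~Silva.
On star expressions and coalgebraic completeness theorems.
In \emph{Proc.\ MFPS 2021}. arXiv:2106.08074.

\end{thebibliography}

\end{document}
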